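\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{{\bf Example}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Vh}{\widehat{V}}

\begin{document}

\title[Piecewise linear bijections and cranks]{On piecewise linear bijections and cranks for core partitions and theta series}
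\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two finite unions of lattice cosets in a positive definite rational quadratic space have the same theta series if and only if, after adding variables, one can be cut into finitely many cosets and reassembled by linear isometries into the other. Similarly, a theta series vanishes modulo $m$ if and only if, after adding variables, the underlying set splits into $m$ parts which are related in this way. Hence every two-term identity and every Ramanujan-type congruence for $t$-cores or self-conjugate $t$-cores in arithmetic progressions is explained by a piecewise linear bijection, and isospectral rational lattices are stably scissors congruent. The additional variables cannot be omitted in general.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A partition is a \emph{$t$-core} if none of its hook lengths is a multiple of $t$. Write $\operatorname{c}_t(n)$ for the number of $t$-cores of $n$ and $\operatorname{sc}_t(n)$ for the number of self-conjugate ones. Garvan, Kim, and Stanton \cite{GKS} identified the $t$-cores with the points of the lattice coset
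\begin{equation}\label{eqn:cores}
\Big\{(x_0,\dots,x_{t-1}) : x_j\in j-\tfrac{t-1}{2}+t\Z,\ \textstyle\sum_j x_j=0\Big\}.
\end{equation}
Here a $t$-core of $n$ satisfies $\frac1{2t}\sum_j x_j^2=n+\frac{t^2-1}{24}$, and it is self-conjugate exactly if $x_j=-x_{t-1-j}$ for all $j$. They then explained Ramanujan's congruences modulo $5$, $7$, and $11$ by \emph{cranks}: they split the $t$-cores in the relevant progression into $t$ classes which are permuted by a linear isometry.

Many further congruences and identities for cores have been proved with modular forms. For instance, the class number formulas of Ono and Sze \cite{OS} and of Ono and Raji \cite{OR} imply that
\begin{equation}\label{eqn:BKM}
2\operatorname{sc}_7(8n+1)=\operatorname{c}_4(7n+2)
\end{equation}
if $n\not\equiv4\pmod 7$ and $56n+21$ is square-free. Bringmann, Kane, and Males \cite{BKM} explained \eqref{eqn:BKM} combinatorially (see also Males and Tripp \cite{MT}), and conjectured that it has no analogue for other $t$. Explanations of this kind have been found one case at a time. In this paper we prove that they always exist, for cores and for theta series in general.

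By a \emph{space} we mean a finite-dimensional $\Q$-vector space $V$ with a positive definite quadratic form $Q$. Lattices have full rank. A \emph{periodic set} $X\subset V$ is a finite union of lattice cosets, and its theta series is
\[
\theta_X(\tau):=\sum_{x\in X}q^{Q(x)}\qquad (q:=e^{2\pi i\tau}).
\]
Two periodic sets are \emph{scissors congruent}, written $X\approx Y$, if there are finitely many lattice cosets $B_i$ and linear isometries $\gamma_i$ such that $X=\bigsqcup_i B_i$ and $Y=\bigsqcup_i\gamma_iB_i$. Thus a scissors congruence is a bijection which inspects the residue class of a point and then applies one matrix from a finite list. Products $X\times P$ are taken in the orthogonal direct sum, so that $\theta_{X\times P}=\theta_X\theta_P$.

\begin{example}
Let $X$ be the set of vectors in $\Z^4$ with odd coordinate sum. The set $(\frac12+\Z)^4$ is the disjoint union of two images of $X$ under matrices $\frac12H$, with $H$ a Hadamard matrix. This proves Jacobi's identity $\vartheta_2^4=\vartheta_3^4-\vartheta_4^4$.
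\end{example}

We call a lattice coset $P$ \emph{pointed} if it has exactly one shortest vector. Every lattice is pointed, and so is any product of pointed cosets. The leading coefficient of $\theta_P$ is then $1$, so $\theta_P$ may be cancelled from identities and from congruences. Our first theorem concerns identities.

\begin{theorem}\label{thm:identity}
Let $X$ and $Y$ be periodic sets in a space $V$. Then $\theta_X=\theta_Y$ if and only if there is a pointed coset $P$ such that
\[
X\times P\approx Y\times P.
\]
If $0\in X$, then $P$ may be chosen to be a lattice.
\end{theorem}

The second theorem provides a crank for every congruence.

\begin{theorem}\label{thm:crank}
Let $X$ be a periodic set and $m\in\N$. Then $\theta_X\equiv0\pmod m$ if and only if there are a pointed coset $P$ and a partition into periodic sets
\[
X\times P=X_1\sqcup\dots\sqcup X_m\qquad\text{with}\qquad X_1\approx X_2\approx\dots\approx X_m.
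\]
\end{theorem}

Both theorems also hold for finite formal sums of periodic sets, which we call \emph{multisets}. To apply them to cores, let $u$ be one of the functions $\operatorname{c}_t$ or $\operatorname{sc}_t$, and let $0\leq B<A$. The partitions counted by $u$ whose size is $B$ modulo $A$ form a periodic set $\cC(u,A,B)$ in the coordinates \eqref{eqn:cores}. We equip its space with the form $\frac1{2tA}\sum_jx_j^2$.

\begin{corollary}\label{cor:cores}
Let $\cC=\cC(u,A,B)$ and $\cC'=\cC(u',A',B')$ be non-empty.
\begin{enumerate}
\item If $u(An+B)\equiv0\pmod m$ for all $n\geq0$, then $\cC\times P$ splits into $m$ scissors congruent parts for some pointed coset $P$.
\item If $a,a'\in\N$ and $a\,u(An+B)=a'u'(A'n+B')$ for all $n\geq0$, then, for some pointed coset $P$, the sum of $a^4$ copies of $\cC^4\times P$ is scissors congruent to the sum of $a'^4$ copies of $\cC'^4\times P$. If $\cC$ and $\cC'$ lie in isometric spaces, then all exponents $4$ may be replaced by $1$.
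\end{enumerate}
\end{corollary}

By Milnor's example \cite{Mi}, the theta series of a lattice, or equivalently the spectrum of the dual flat torus, does not determine the lattice; see \cite{NRR} for a survey. The next corollary says exactly what it does determine.

\begin{corollary}\label{cor:lattices}
Two positive definite rational lattices $L$ and $L'$ have the same theta series if and only if $L\oplus\Lambda\approx L'\oplus\Lambda$ for some lattice $\Lambda$.
\end{corollary}

These results come from a description of all integral relations among theta series. Let $R(V)$ be the abelian group generated by symbols $[X]$ for the periodic sets $X\subset V$, subject to $[X\sqcup Y]=[X]+[Y]$ and $[\gamma X]=[X]$ for $\gamma\in\Or(V)$. The direct sum $R$ of these groups over all isometry classes of spaces is a commutative ring with $[X][Y]=[X\times Y]$, and $[X]\mapsto\theta_X$ extends to a ring homomorphism $\theta$.

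\begin{theorem}\label{thm:ring}
Let $\xi\in R(V)$ and $m\in\N_0$. All coefficients of $\theta(\xi)$ lie in $m\Z$ if and only if $\xi[\Lambda]\in mR$ for some lattice $\Lambda$.
\end{theorem}

The additional variables are needed already for sums of three squares, the setting of \eqref{eqn:BKM}.

\begin{proposition}\label{prop:ternary}
For $j\in\{0,2\}$, let $Y_j$ be the set of $x\in\Z^3$ with $x_1$ odd, $x_2\equiv x_3\equiv j\pmod4$, and $Q(x)=x_1^2+x_2^2+x_3^2\equiv2\pmod 5$. Then $\theta_{Y_0}=\theta_{Y_2}$, but $Y_0\not\approx Y_2$.
\end{proposition}

\begin{remarks}\hfill
\begin{enumerate}
\item Deriving theta identities by dissection and change of variables goes back to Jacobi, Riemann, and Schr\"oter; see \cite{Cao,CZZ} for general formulas and \cite{CS,CH} for isospectral lattices in dimension four. Our theorems are converses to this method. The closest earlier results in this direction known to us are Mumford's theorem that Riemann's relations cut out moduli spaces of abelian varieties \cite{Mu} and Freitag's work on relations among singular theta series \cite{Fr}. These concern algebraic and linear relations, and they do not yield bijections.
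\item The involution principle \cite{GM} and the methods of \cite{FP} allow one to subtract and divide bijections, at the cost of iterating maps an unbounded number of times. The bijections above have only finitely many pieces.
\item We do not bound the dimension of $P$, and we do not decide for which $t$ identities like \eqref{eqn:BKM} exist.
\end{enumerate}
\end{remarks}

In Section \ref{sec:ring} we use cyclic permutations of $X^p$ to remove torsion from $R$. Theorem \ref{thm:ring} is proved for $m=0$ in Section \ref{sec:zero}, using the theta correspondence, and for $m>0$ in Section \ref{sec:modp}. In Section \ref{sec:bijections} we convert equations in $R$ into bijections. Section \ref{sec:last} contains the proofs of the corollaries and of Proposition \ref{prop:ternary}.

\section{Division by $p$ in the ring $R$}\label{sec:ring}

\subsection{Notation}
Let $\Gamma:=\Or(V)$ be the group of rational isometries and let $\Vh:=V\otimes\A_f$, where $\A_f$ denotes the finite adeles. Taking closures identifies periodic sets with compact open subsets of $\Vh$. We further identify these sets with their indicator functions.

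For a locally closed $U\subset\Vh$, let $S(U)$ be the group of locally constant, compactly supported functions $U\to\Z$. If $U$ is $\Gamma$-stable, then $R(U)$ denotes the group of $\Gamma$-coinvariants of $S(U)$, so that $R(\Vh)=R(V)$. A multiset is a non-negative element of $S(\Vh)$. For multisets, $X\approx Y$ means that $X=\sum_iB_i$ and $Y=\sum_i\gamma_iB_i$ with finitely many periodic sets $B_i$. Passing to common refinements shows that this is an equivalence relation. It is compatible with sums and products. We write $X\preceq Y$ if $X+W\approx Y$ for some multiset $W$.

If $U$ is open and $\Gamma$-stable and $X,Y\in S(U)$ are multisets, then
\begin{equation}\label{eqn:stable}
[X]=[Y]\text{ in }R(U)\iff X+Z\approx Y+Z\text{ for some multiset }Z\in S(U).
\end{equation}
Indeed, if $X-Y=\sum_i(\gamma_iB_i-B_i)$, then one may take $Z=\sum_iB_i$.

Multiplying all quadratic forms by $c\in\Q_{>0}$ defines a ring automorphism $\xi\mapsto\xi^{(c)}$ of $R$, which takes classes of lattices to classes of lattices. Let $I_d$ be $\Q^d$ with the sum of squares. By the four squares theorem, every space is an orthogonal summand of some $I_d$ with $8\mid d$, and every rescaling of $I_4$ is isometric to $I_4$.

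\subsection{A Frobenius congruence}
The second part of the following proposition is modelled on the fact that Frobenius kills $p$-torsion in a $\delta$-ring \cite[Section 2]{BS}.

\begin{proposition}\label{prop:frob}
Let $p$ be a prime and $\xi\in R(V)$.
\begin{enumerate}
\item There is a lattice $\Lambda$ such that $\xi^p\equiv\xi^{(p)}[\Lambda]\pmod{pR}$.
\item If $\xi$ has finite order, then $\xi[\Lambda]=0$ for some lattice $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cyclic group $C$ of order $p$ acts isometrically on $V^p$. This space is the orthogonal sum of the diagonal, which is $V$ rescaled by $p$, and the subspace $V'$ on which the components sum to zero. Below, $\Lambda$ is a $C$-stable lattice in $V'$, and each assertion is meant for all such $\Lambda$ inside a sufficiently small lattice.

Regard a multiset $X$ as a disjoint union of labelled periodic sets $B_i$. Then $C$ acts on $X^p$ by permuting components and labels. Remove from each $B_i^p$ the set
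\[
\{(x,\dots,x)+w: x\in B_i,\ w\in\Lambda\}.
\]
These open sets contain all adelic fixed points. Hence $C$ acts freely on the compact remainder, which therefore has a compact open fundamental domain. Any two such domains are scissors congruent, and we denote their class by $\delta_\Lambda(X)$. Subdividing the $B_i$ does not change it. By construction,
\begin{align}
[X]^p&=[X]^{(p)}[\Lambda]+p\,\delta_\Lambda(X),\label{eqn:delta1}\\
\delta_\Lambda(X+Y)&=\delta_\Lambda(X)+\delta_\Lambda(Y)+\sum_{i=1}^{p-1}\frac1p\binom pi[X]^i[Y]^{p-i}.\label{eqn:delta2}
\end{align}
Part (1) follows from \eqref{eqn:delta1} on writing $\xi=[X]-[Y]$.

We next show that $X\approx Y$ implies $\delta_\Lambda(X)=\delta_\Lambda(Y)$. By \eqref{eqn:delta2}, and since reflections generate $\Gamma$, we may assume that $Y=sX$ for a reflection $s$. Letting $s$ act diagonally on $V^p$ gives $\delta_\Lambda(sX)=\delta_{s\Lambda}(X)$. Put $\Lambda':=\Lambda\cap s\Lambda$, and let $F$ be a compact open fundamental domain for $C$ on $\Lambda\setminus\Lambda'$. As $s^2=1$, the set $sF$ is a fundamental domain on $s\Lambda\setminus\Lambda'$. Therefore
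\[
\delta_\Lambda(X)+[X]^{(p)}[F]=\delta_{\Lambda'}(X)=\delta_{s\Lambda}(X)+[X]^{(p)}[sF].
\]
Since $[F]=[sF]$, the claim follows.

For (2), induction on the order reduces us to the case $p\xi=0$. Write $\xi=[X]-[Y]$. By \eqref{eqn:stable}, after adding the same multiset to $X$ and $Y$, we have $pX\approx pY$. Equations \eqref{eqn:delta1} and \eqref{eqn:delta2} give
\[
\delta_\Lambda(pX)=p\,\delta_\Lambda(X)+(p^{p-1}-1)[X]^p=p^{p-1}[X]^p-[X]^{(p)}[\Lambda],
\]
and likewise for $Y$. The left-hand sides agree, and $p[X]=p[Y]$ implies $p[X]^p=p[Y]^p$. Hence $\xi^{(p)}[\Lambda]=0$, and it remains to rescale by $\frac1p$.
\end{proof}

\section{Proof of Theorem \ref{thm:ring} for $m=0$}\label{sec:zero}

The ``if'' part of Theorem \ref{thm:ring} is clear for every $m$. For the converse, we may multiply $\xi$ by the class of a lattice and assume that
\[
V=I_d,\qquad d=2k\geq8,\qquad 8\mid d.
\]
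By Proposition \ref{prop:frob} (2), it suffices to show that $\theta(\xi)=0$ forces $\xi=0$ in $R(V)\otimes\C$. With $\cS:=S(\Vh)\otimes\C$, this is the following statement.

\begin{proposition}\label{prop:rational}
If $\varphi\in\cS$ and $\sum_{x\in V}\varphi(x)q^{Q(x)}=0$, then every $\Gamma$-invariant linear form on $\cS$ vanishes at $\varphi$.
\end{proposition}

We pass from local to global theta lifts through a pole of an $L$-function, a strategy also used by Bergeron, Millson, and M{\oe}glin \cite{BMM}. Here the pole is obtained from an elementary positivity argument.

\subsection{Results on the theta correspondence}
Let $G$ be the algebraic group $\Or(V)$. For every prime $p$ the space $V_p:=V\otimes\Q_p$ is split. The groups $G_p:=G(\Q_p)$ and $\SL_2(\Q_p)$ have commuting actions on the Schwartz space $\cS_p$ of $V_p$. The first acts linearly. The second acts by the Weil representation for the standard character $\psi$, in which
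\[
\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\varphi(x)=\psi(bQ(x))\varphi(x),\qquad
\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right)\varphi(x)=|a|^k\varphi(ax).
\]
Every irreducible smooth representation $\pi$ of $G_p$ is self-dual \cite{MVW}, and the maximal $\pi$-isotypic quotient of $\cS_p$ has the form $\pi\otimes\Theta(\pi)$. We use three known results.

\begin{enumerate}
\item[(T1)] The representation $\Theta(\pi)$ of $\SL_2(\Q_p)$ has finite length \cite{Ku}. If it is non-zero, then it has a unique irreducible quotient, and this quotient determines $\pi$ (Howe duality \cite{GT}). Since $V_p$ has Witt index at least $2$, every irreducible representation of $\SL_2(\Q_p)$ is such a quotient (see \cite[Section 1]{SZ}).
\item[(T2)] Since $d>2$, at most one of $\Theta(\pi)$ and $\Theta(\pi\otimes\det)$ is non-zero (Rallis; see \cite[Section 1]{SZ}).
\item[(T3)] Let $\pi$ be an irreducible space of cusp forms on $G(\A)$. Suppose that its partial standard $L$-function is holomorphic for $\operatorname{Re}(s)>k-1$ and has a pole at $s=k-1$. Then there is an automorphic character $\varepsilon$, with each $\varepsilon_v\in\{1,\det\}$, such that the global theta lift of $\pi\otimes\varepsilon$ to $\SL_2(\A)$ is non-zero (\cite{Mo} and \cite[Theorem 1.1 (1)]{GJS}).
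\end{enumerate}

\subsection{Two local lemmas}
For a character $\mu$ of $\Q_p^\times$, let $I(\mu)$ be the normalized principal series of $\SL_2(\Q_p)$. It is reducible exactly if $\mu=|\cdot|^{\pm1}$ or $\mu$ has order two, and it then has two non-isomorphic constituents. The stabilizer in $G_p$ of an isotropic line has Levi factor $\Q_p^\times\times\Or(V_0)$, where $\dim V_0=d-2$. Let $J(\mu)$ be the normalized induction of $\mu\otimes1$ from this parabolic subgroup. By self-duality, $J(\mu)$ and $J(\mu^{-1})$ have the same constituents.

\begin{lemma}\label{lem:irreducible}
If $\Theta(\pi)\neq0$, then it is irreducible. If moreover $\pi\neq1$ and $\Theta(\pi)$ is not supercuspidal, then $\pi$ is a constituent of some $J(\mu)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the irreducible quotient of $E:=\Theta(\pi)$. Since $E$ is indecomposable, its constituents all have the same cuspidal support. If $\sigma$ is supercuspidal, then $E$ is semisimple and so $E=\sigma$. Otherwise $\sigma\subset I(\mu)$ for some $\mu$. Then every constituent of $E$ is a constituent of $I(\mu)$, and has a non-zero Jacquet module with respect to the upper unipotent subgroup $N$.

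For a representation $\rho$ of $G_p$ of finite length, take its Jacquet module for the above parabolic subgroup. Let $\nu(\rho)$ count the constituents of this module on which $\Or(V_0)$ acts trivially. By the geometric lemma, the Jacquet module of $J(\mu)$ has a filtration with quotients $\mu\otimes1$, $\mu^{-1}\otimes1$, and $|\cdot|^{2-k}\otimes J_0(\mu)$, where $J_0(\mu)$ is the analogue of $J(\mu)$ for $V_0$. The trivial representation occurs at most once in $J_0(\mu)$, and only if $\mu=|\cdot|^{\pm(k-2)}$. Since $k\geq4$, we obtain
\begin{equation}\label{eqn:nu}
\nu(J(\mu))\leq3,\qquad\text{and}\qquad \nu(J(\mu))=2\ \text{ if $I(\mu)$ is reducible.}
\end{equation}

The dual of $E_N$ is $\Hom_{G_p}((\cS_p)_N,\pi)$, and $(\cS_p)_N$ is the Schwartz space of the cone $Q=0$. It is an extension of the trivial representation by the Schwartz space $\cS(\Omega)$ of the orbit $\Omega$ of non-zero isotropic vectors. Frobenius reciprocity gives $\dim\Hom_{G_p}(\cS(\Omega),\pi)\leq\nu(\pi)$.

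If $\pi=1$, then $\dim E_N\leq2$. Evaluation at $0$ maps $E$ onto the irreducible representation $I(|\cdot|^{k-1})$, whose Jacquet module has dimension $2$. Hence $E$ is irreducible.

If $\pi\neq1$, then $1\leq\dim E_N\leq\nu(\pi)$. The map $E\to I(\mu)$ yields a non-zero map $\cS(\Omega)\to\pi$ on which the diagonal torus acts by $|\cdot|\mu$. It factors through $J(\mu^{\pm1})$, so $\pi$ is a constituent of $J(\mu)$. If $I(\mu)$ is irreducible, then $\dim E_N$ is twice the length of $E$, and this length is $1$ by \eqref{eqn:nu}. If $I(\mu)$ is reducible, then by (T1) its other constituent comes from some $\pi'\not\cong\pi$, and $\pi'\neq1$ by the preceding paragraph. Thus $\pi'$ is also a constituent of $J(\mu)$ with $\nu(\pi')\geq1$. Now \eqref{eqn:nu} gives $\dim E_N=1$, and $E$ is again irreducible.
\end{proof}

\begin{lemma}\label{lem:satake}
Let $p$ be odd and $L:=\Z_p^d$. Let $\pi\neq1$ be irreducible and unitary, and suppose that a $G_p$-map $\cS_p\to\pi$ is non-zero on the indicator function of $L$. Then the Satake parameter of $\pi$ has eigenvalues $\alpha^{\pm1}$ and $p^{\pm j}$ $(0\leq j\leq k-2)$, where $p^{-1}\leq|\alpha|\leq p$.
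\end{lemma}

\begin{proof}
The representation $\Theta(\pi)$ has a vector fixed by $\SL_2(\Z_p)$, so it is not supercuspidal. By Lemma \ref{lem:irreducible}, $\pi$ is the spherical constituent of some $J(\mu)$. This gives the shape of the parameter, with $\alpha=\mu(p)$.

Let $v_M\in\pi$ be the image of the indicator function of a self-dual lattice $M$. We may assume that these are unit vectors. The inner product $\langle v_M,v_{M'}\rangle$ is real and depends only on the group $M/(M\cap M')$. Denote it by $a$, $b$, or $e$ if this group is $\Z/p$, $(\Z/p)^2$, or $\Z/p^2$, respectively. In the first case $M$ and $M'$ are called neighbours. We have $a<1$, since $\pi\neq1$ and the neighbour graph is connected.

Choose a totally isotropic plane in $L/pL$, and let $L_0\subset L$ be the preimage of its orthogonal complement. The self-dual lattices containing $L_0$ correspond to the totally isotropic planes in the split four-dimensional space $L_0^*/L_0$. These planes form two families of size $p+1$, and each non-zero isotropic vector lies on exactly one plane of each family. The indicator functions of the lattices in the two families therefore have the same sum (such relations also underlie the use of perestroikas in \cite{CL}). Pairing with $v_L$ yields
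\begin{equation}\label{eqn:families}
1+pb=(p+1)a.
\end{equation}

The neighbours of $L$ correspond to the isotropic lines of $L/pL$, of which there are
\[
c_k:=\frac{(p^k-1)(p^{k-1}+1)}{p-1}=1+pc_{k-1}+p^{d-2}.
\]
Two distinct neighbours give the inner product $b$ if their lines are orthogonal, and $e$ otherwise. The sum of $v_M$ over all neighbours is $\lambda v_L$, where $\lambda=p^{k-1}(\alpha+\alpha^{-1})+pc_{k-1}$ by the Satake isomorphism. Pairing this sum with $v_L$ and with one $v_M$ gives
\[
\lambda=c_ka,\qquad 1+pc_{k-1}b+p^{d-2}e=\lambda a.
\]
Together with \eqref{eqn:families}, these equations imply
\begin{equation}\label{eqn:be}
1-b=\left(1+\tfrac1p\right)(1-a),\qquad b-e=p^{1-k}\left(\alpha+\alpha^{-1}+1-\tfrac1p\right)(1-a).
\end{equation}

On the complement of the constants, the orthogonality graph on isotropic lines has the eigenvalues $r=p^{k-1}-1$ and $r=-p^{k-2}-1$ \cite[Chapter 2]{BvM}. The Gram matrix of the vectors $v_M$ thus has the eigenvalues $(1-b)+(1+r)(b-e)$. These are non-negative, and inserting \eqref{eqn:be} gives $-2\leq\alpha+\alpha^{-1}\leq p+p^{-1}$.
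\end{proof}

\subsection{The global argument}
Let $\mathcal A$ be the space of locally constant functions on the compact quotient $\Gamma\backslash G(\A_f)$. This is an admissible unitary representation. We regard its elements as automorphic forms invariant under $G(\R)$. They are cuspidal because $V$ is anisotropic. For $\varphi\in\cS$, let $\vartheta_\varphi(g,h)$ be the usual theta kernel on $G(\A_f)\times\SL_2(\A)$, formed with the Gaussian at infinity.

\begin{lemma}\label{lem:lift}
Let $\pi\subset\mathcal A$ be irreducible and suppose that $\Hom_{G(\A_f)}(\cS,\pi)\neq0$. Then some $\vartheta_\varphi(\cdot,h)$ is not orthogonal to $\pi$.
\end{lemma}

\begin{proof}
We have $\Theta(\pi_p)\neq0$ for all $p$. Suppose first that some $\pi_p$ is trivial. Strong approximation for the spin group then shows that $\pi$ is a character. For each prime $\ell$, some ordinary or twisted Jacquet module of $\Theta(\pi_\ell)$ is non-zero, so $\pi_\ell$ is trivial on the stabilizer of a vector in $V_\ell$. This stabilizer contains a conjugate of every reflection. Hence $\pi$ consists of the constants, and the claim holds for any non-zero $\varphi\geq0$.

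Otherwise Lemma \ref{lem:satake} applies at all $p$ outside a finite set $T$, and
\[
L^T(s,\pi)=\prod_{j=0}^{k-2}\zeta^T(s-j)\zeta^T(s+j)\prod_{p\notin T}\left(1-\alpha_pp^{-s}\right)^{-1}\left(1-\alpha_p^{-1}p^{-s}\right)^{-1}.
\]
The last product converges absolutely for $\operatorname{Re}(s)>2$, and $k-1\geq3$. By (T3), some $\pi\otimes\varepsilon$ has a non-zero lift. By (T2), $\varepsilon_p=1$ for every $p$. Every vector of $V\otimes\R$ is fixed by a reflection, so also $\varepsilon_\infty=1$.

Thus $\pi$ itself has a non-zero lift. Averaging the archimedean Schwartz function over $G(\R)$ makes it radial. Hence, for some $r$ and $\varphi$, the function $g\mapsto\sum_{Q(x)=r}\varphi(g^{-1}x)$ is not orthogonal to $\pi$. This function is a Fourier coefficient of $\vartheta_\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Write $\mathcal A=\bigoplus_i\pi_i$ as an orthogonal sum of irreducible subspaces. The maximal $\pi_i$-isotypic quotient of $\cS$ is $\pi_i\otimes\Theta_i$, where $\Theta_i$ is either zero or a restricted tensor product of the $\Theta(\pi_{i,p})$. In the second case $\Theta_i$ is irreducible under $\SL_2(\A_f)$ by Lemma \ref{lem:irreducible}, and it determines the isomorphism class of $\pi_i$ by (T1). Evaluating the first factor at $g=1$ defines maps $e_i\colon\cS\to\Theta_i$. By admissibility, almost all of them vanish at any given function.

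Let $\mathcal T$ be a $\Gamma$-invariant linear form. Sending $\varphi$ to the function $g\mapsto \mathcal T(g\varphi)$ is a $G(\A_f)$-map $\cS\to\mathcal A$, so $\mathcal T$ factors through $(e_i)_i$. The same argument applies to $\varphi\mapsto\vartheta_\varphi(\cdot,h)$, and gives
\[
\vartheta_\varphi(1,\cdot)=\sum_i\iota_i(e_i(\varphi))
\]
with $\SL_2(\A_f)$-maps $\iota_i$ from $\Theta_i$ to functions on $\SL_2(\A)$.

Now suppose that the theta series of $\varphi$ vanishes but $\mathcal T(\varphi)\neq0$. Strong approximation for $\SL_2$ gives $\vartheta_\varphi(1,\cdot)=0$. Hence $\sum_i\iota_i$ has a non-zero kernel on the semisimple module $\bigoplus_i\Theta_i$, and this kernel contains an irreducible submodule. By Schur's lemma, there is a non-trivial relation $\sum_i z_i\iota_i=0$ with $z_i\in\C$, in which $i$ runs over indices with $\Theta_i\neq0$ and $\pi_i$ isomorphic to a fixed $\pi$. Here the $\Theta_i$ are identified by means of unitary isomorphisms $j_i\colon\pi\to\pi_i$. The irreducible subspace $\{\sum_i\overline{z_i}\,j_i(v):v\in\pi\}$ of $\mathcal A$ is then orthogonal to all theta kernels. This contradicts Lemma \ref{lem:lift}.
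\end{proof}

\section{Proof of Theorem \ref{thm:ring} for $m>0$}\label{sec:modp}

We require the following form of the $q$-expansion principle.

\begin{enumerate}
\item[(Q)] Let $f$ be a modular form of integral weight on $\Gamma(N)$ with integer coefficients, and let $p^r$ be the exact power of $p$ dividing $N$. Then $f|g$ has coefficients in $\Z_{(p)}[\zeta_N]$ for every $g\in\Gamma_0(p^r)$.
\end{enumerate}
This holds because the cusps $\infty$ and $g\infty$ lie on the same irreducible component of $X(N)$ in characteristic $p$; see \cite[Chapters 10 and 13]{KM}.

\begin{proof}[Proof of Theorem \ref{thm:ring} for $m>0$]
By induction on the number of prime factors of $m$, it suffices to treat a prime $m=p$. As before we may assume that $V=I_d$ with $8\mid d$. Then $f:=\frac1p\theta(\xi)$ is a modular form with integer coefficients on some $\Gamma(N)$, of weight divisible by $4$. Replacing $\xi$ by $\xi^{(1/N)}$ and enlarging $N$, we may also assume that $f$ is invariant under $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and that $p\mid N$.

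We first make $f$ integral at every cusp. The form $E(\tau):=E_4(\frac\tau p)$ is the theta series of the $E_8$ lattice rescaled by $\frac1p$. Let $g=\left(\begin{smallmatrix}a&b\\ *&*\end{smallmatrix}\right)\in\SL_2(\Z)$. If $p\nmid a$, then $g$ can be moved into $\Gamma_0(p^r)$ by multiplying on the left by a lower unipotent matrix. So $f|g$ is $p$-integral by (Q), and the same holds for $E|g$. If $p\mid a$, then a direct calculation gives $(E|g)(\tau)=p^4E_4(p\tau)$. The finitely many forms $f|g$ have bounded denominators. For $j$ large, all translates $F|g$ of $F:=fE^j$ therefore have coefficients in $\mathcal O:=\Z_{(p)}[\zeta_N]$.

The weight $\kappa$ of $F$ is divisible by $4$. The elementary symmetric functions of the translates have level one, and hence lie in $\mathcal O[E_4,\Delta]$. Apply a $\Z_{(p)}$-linear retraction $\mathcal O\to\Z_{(p)}$ to the Fourier coefficients in the resulting equation for $F$. This gives
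\[
F^D+a_1F^{D-1}+\dots+a_D=0,
\]
where $a_i\in\Z_{(p)}[E_4,\Delta]$ has weight $i\kappa$.

We have $E_4\in\theta(R(I_8))$, and $\Delta=\eta^{24}\in\theta(R(I_{24}))$ by the pentagonal number theorem. Moreover $pF=\theta(\xi_1)$, where $\xi_1\in R(I_{2\kappa})$ is the product of $\xi$ and the class of a lattice. Multiplying the equation by $p^D$ and clearing denominators, we find an integer $c$ prime to $p$ and an element $\xi_2\in R(I_{2\kappa D})$ with
\[
\theta\left(c\,\xi_1^D-p\,\xi_2\right)=0.
\]
By the case $m=0$, there is thus a lattice $\Lambda$ such that $\xi[\Lambda]$ is nilpotent in $R/pR$.

Choose $e$ with $(\xi[\Lambda])^{p^e}\in pR$. Applying Proposition \ref{prop:frob} (1) $e$ times shows that $\xi^{(p^e)}[\Lambda']\in pR$ for some lattice $\Lambda'$. Rescaling by $p^{-e}$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:identity} and \ref{thm:crank}}\label{sec:bijections}

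An equation in $R$ only gives a congruence $X+Z\approx Y+Z$. We remove $Z$ by finding room for it inside $X$, one small piece at a time, as in Zylev's cancellation theorem for polytopes (see \cite{Sah}). There need not be room for the short vectors of $Z$, so we deal with these first.

\subsection{Short vectors}
For $c\geq0$, define
\[
K_c:=\left\{\lambda v:\lambda\in\Zh^\times,\ v\in V,\ Q(v)\leq c\right\},\qquad U_c:=\Vh\setminus K_c.
\]
With $D:=\{\lambda\in\Zh^\times:\lambda\equiv1\pmod4\}$, the set $K_c$ is the disjoint union of the compact sets $Dv$ for $Q(v)\leq c$. A compact subset of $\Vh$ meets only finitely many of them. So $K_c$ is closed and each $Dv$ is open in $K_c$. For $z\in K_c$, the finite sum $\sigma_z(X):=\sum_{y\in\Gamma z}X(y)$ defines a homomorphism $\sigma_z\colon R(V)\to\Z$.

\begin{lemma}\label{lem:short}
Let $X$ and $Y$ be multisets in $V$.
\begin{enumerate}
\item The map $R(U_c)\to R(V)$ is injective.
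\item If $\sigma_z(X)=\sigma_z(Y)$ for all $z\in K_c$, then $X\approx W+X'$ and $Y\approx W+Y'$ for multisets $W,X',Y'$ with $X',Y'\in S(U_c)$.
\item If $p\mid\sigma_z(X)$ for all $z\in K_c$, then $X\approx pW+X'$ for multisets $W,X'$ with $X'\in S(U_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ run through representatives of the $\Gamma$-orbits of vectors with $Q(v)\leq c$.

(1) The kernel is the image of the connecting map $H_1(\Gamma,S(K_c))\to R(U_c)$. The stabilizer $\Gamma_v=\Or(v^\perp)$ acts trivially on $Dv$, so Shapiro's lemma gives
\[
H_1(\Gamma,S(K_c))=\bigoplus_v\Gamma_v^{\rm ab}\otimes S(Dv).
\]
This group is generated by elements $s\otimes E$, with $s\in\Gamma_v$ a reflection and $E\subset Dv$ compact open. Choose a compact open $B\subset\Vh$ with $B\cap K_c=E$. Up to sign, the image of $s\otimes E$ is the class of $sB-B=s(B\setminus sB)-(B\setminus sB)$. This class vanishes because $B\setminus sB\subset U_c$.

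(2), (3) The set $F:=\bigsqcup_vDv$ is open in $K_c$ and meets each $\Gamma$-orbit in $K_c$ exactly once. By compactness, we may move finitely many pieces of $X$ so that its restriction to $K_c$ is supported on $F$. Then $X(z)=\sigma_z(X)$ for $z\in F$. Do the same for $Y$. We may now take $W=\min(X,Y)$ in (2) and $W=\lfloor X/p\rfloor$ in (3).
\end{proof}

We call a multiset $W$ \emph{$c$-full} if, for every $\lambda\in\Zh^\times$, there is a $v\in V$ with $Q(v)\leq c$ and $W(\lambda v)>0$. A non-zero multiset $X$ is $c$-full for large $c$, because there are only finitely many functions $v\mapsto X(\lambda v)$. In that case the multisets $W$ in Lemma \ref{lem:short} are $c$-full as well.

\subsection{Making room}

\begin{lemma}\label{lem:room}
Let $W$ be $c$-full and let $Z\in S(U_c)$ be a multiset. There are a pointed coset $P$, a lattice $\Lambda\subset I_1$, and an $M\in\N$ with the following property. For each $s\in\N$, all sufficiently large $k$, and every sum $E$ of $s$ cosets of $(M\Lambda)^k$ in $\Lambda^k$, we have
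\[
Z\times P\times E\preceq W\times P\times\Lambda^k.
\]
If $W(0)>0$, then the factor $P$ may be omitted.
\end{lemma}

\begin{proof}
If $W(0)>0$, let $P$ be the zero lattice in the zero space. Otherwise choose a finite set of primes $T\ni3$ such that the open set $\supp W$ contains a point whose components outside $T$ vanish, and put $P:=1+(\prod_{p\in T}p)\Z\subset I_1$. Write $W':=W\times P$ and $Z':=Z\times P$, and let $V'$ be the space containing them.

\emph{Step 1.} We claim that for every $z\in\supp Z'$ there is a rational isometric embedding
\[
(A,B)\colon V'\to V'\oplus I_j,\qquad j:=4\dim V',
\]
with $Az\in\supp W'$ and $Bz\neq0$. A positive semi-definite rational form on $V'$ is a sum of $j$ squares of rational linear forms. Hence any $A\in\operatorname{End}(V')$ with $Q\circ A\leq Q$ can be completed by some $B$, and $B$ is injective if $A$ is a strict contraction. If $W(0)>0$, then $A=0$ works, since $z\neq0$. Otherwise write $z=(y,w)$ with $y\in U_c$.

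Suppose that $y=\lambda v$ with $\lambda\in\Zh^\times$ and $v\in V$. Then $Q(v)>c$. Choose $v_0\in V$ with $Q(v_0)\leq c$ and $W(\lambda v_0)>0$. The map $A_0\in\operatorname{End}(V)$ which sends $v$ to $v_0$ and kills $v^\perp$ is a strict contraction, and $A=A_0\oplus1$ works.

In the remaining case, $z\notin\Zh^\times V'=\A_f^\times V'$, and $z_p\neq0$ for $p\in T$. Consider the subgroup
\[
H:=\left\{(\ell,\ell(z)):\ell\in V'^*\right\}\subset(V'^*\otimes\R)\times\A_f.
\]
A character of the ambient group is given by a pair $(x,\beta)\in(V'\otimes\R)\times\A_f$. Since $\Q$ is its own annihilator in $\A$, this character kills $H$ exactly if the adelic vector $(x,\beta z)$ is a rational vector $v$. If $v\neq0$, then $v$ is primitive at almost all primes. This forces $\beta\in\A_f^\times$ and $z=\beta^{-1}v$, which was excluded. Hence $x=0$ and $\beta_p=0$ for $p\in T$.

By Pontryagin duality, the closure of $H$ thus contains $\{0\}\times\prod_{p\in T}\Q_p$. Applying this to each coordinate, we find maps $A$ of arbitrarily small real norm for which $Az$ is arbitrarily close to any given point with zero components outside $T$. The open set $\supp W'$ contains such a point, and the claim follows.

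\emph{Step 2.} By compactness, $Z'=Z_1+\dots+Z_r$ with periodic sets $Z_i$ such that a single embedding $(A_i,B_i)$ works at every point of $Z_i$. Extend it to an isometry $\gamma_i$ of $V'\oplus I_j$ by Witt's theorem. The compact sets $B_iZ_i$ do not contain $0$, so they all lie in $\Lambda^j\setminus\Lambda_0^j$ for some lattices $\Lambda_0\subset\Lambda\subset I_1$. By continuity, there is an $M_0\in\N$ with $M_0\Lambda\subset\Lambda_0$ and
\[
\gamma_i\left(Z_i\times(M_0\Lambda)^j\right)\subset\supp W'\times\left(\Lambda^j\setminus\Lambda_0^j\right)\qquad(1\leq i\leq r).
\]
Put $J:=rsj$. Give each of the $rs$ pieces of $sZ'$ its own block of $j$ coordinates, and apply $\gamma_i$ using that block. In the image of a piece, its own block is the only one outside $\Lambda_0^j$. The images are therefore disjoint, and
\begin{equation}\label{eqn:blocks}
sZ'\times(M_0\Lambda)^J\preceq W'\times\Lambda^J.
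\end{equation}

\emph{Step 3.} Let $M:=2M_0$ and $k\geq4J+3M$. By the pigeonhole principle, a coset of $(M\Lambda)^k$ in $\Lambda^k$ has $J$ disjoint quadruples of coordinates, each with four equal residues. Apply to each quadruple the isometry
\[
\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
The image of the quadruple lies in $\Lambda\times(M_0\Lambda)^3$. After permuting coordinates, the coset is thus mapped into $(M_0\Lambda)^J\times\Lambda^{k-J}$. Hence $E\preceq s\,(M_0\Lambda)^J\times\Lambda^{k-J}$, and the lemma follows from \eqref{eqn:blocks}.
\end{proof}

\subsection{Proofs of the theorems}
The ``if'' parts follow by cancelling $\theta_P$. We prove the converses for multisets, and we may assume that $X\neq0$.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
By Theorem \ref{thm:ring}, after multiplying by a lattice we have $[X]=[Y]$. Choose $c$ such that $X$ is $c$-full. Lemma \ref{lem:short} (2) gives $X\approx W+X'$ and $Y\approx W+Y'$ with $X',Y'\in S(U_c)$. By Lemma \ref{lem:short} (1) and \eqref{eqn:stable}, there is a multiset $Z\in S(U_c)$ with $X'+Z\approx Y'+Z$.

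Apply Lemma \ref{lem:room} with $s=1$, and set $W^*:=W\times P\times\Lambda^k$. For each coset $E$ of $(M\Lambda)^k$ in $\Lambda^k$ we have $Z\times P\times E\preceq W^*$, and consequently
\[
W^*+X'\times P\times E\approx W^*+Y'\times P\times E.
\]
Exchanging $X'$ for $Y'$ in this way, one coset after another, gives
\[
X\times P\times\Lambda^k\approx Y\times P\times\Lambda^k.
\]
If $X(0)>0$, then $W(0)>0$, and every factor that we have used is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crank}]
It suffices to find a pointed coset $P$ and a multiset $Y$ with $X\times P\approx mY$. If $X$ is a set, then the preimages of the $m$ copies of $Y$ form the required partition. By induction on the number of prime factors of $m$, we may assume that $m=p$ is prime.

By Theorem \ref{thm:ring}, after multiplying by a lattice we have $[X]=p\xi$ with $\xi\in R(V)$. Choose $c$ such that $X$ is $c$-full. Lemma \ref{lem:short} (3) gives $X\approx pW+X'$ with $X'\in S(U_c)$. Since $p(\xi-[W])=[X']$, all $\sigma_z$ with $z\in K_c$ vanish on $\xi-[W]$. By Lemma \ref{lem:short} (2), there are multisets $Z,Z^+\in S(U_c)$ with
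\[
\xi=[W]+[Z^+]-[Z],\qquad p\left([Z^+]-[Z]\right)=[X'].
\]

Apply Lemma \ref{lem:room} to $W$ and $Z$, with $s=M$ and with $k$ a large power of $p$. Cyclic permutation of the $k$ coordinates acts on the cosets of $(M\Lambda)^k$ in $\Lambda^k$. It fixes $M$ of them, whose sum we call $E$, and every other orbit has size divisible by $p$. Hence $[\Lambda^k]=[E]+p[E']$ for a periodic set $E'$, and
\[
\xi[P][\Lambda^k]=\left([W\times P\times\Lambda^k]-[Z\times P\times E]\right)+[Z^+\times P\times E]+[X'\times P\times E'].
\]
By Lemma \ref{lem:room}, the right-hand side is the class of a multiset $Y$. Thus $X\times P\times\Lambda^k$ and $pY$ have the same theta series, and Theorem \ref{thm:identity} completes the proof.
\end{proof}

\section{Proofs of Corollaries \ref{cor:cores} and \ref{cor:lattices} and Proposition \ref{prop:ternary}}\label{sec:last}

\subsection{Cores and lattices}

\begin{proof}[Proof of Corollary \ref{cor:cores}]
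Up to a rational power of $q$, the series $\theta_{\cC}$ equals $\sum_{n\geq0}u(An+B)q^n$. So (1) is a case of Theorem \ref{thm:crank}.

In (2) we have $a\theta_{\cC}=a'q^\alpha\theta_{\cC'}$ for some $\alpha\in\Q$. Then $q^\alpha$ transforms under a congruence subgroup with some weight $\kappa$, the difference of the weights of the two theta series. Taking the logarithmic derivative of the transformation law for $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ gives
\[
\frac{2\pi i\alpha}{(N\tau+1)^2}=\frac{\kappa N}{N\tau+1}+2\pi i\alpha,
\]
so $\alpha=\kappa=0$. Thus $a\theta_{\cC}=a'\theta_{\cC'}$, and both spaces have the same dimension $d$. Their fourth powers are both isometric to $I_{4d}$, and Theorem \ref{thm:identity} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
By Theorem \ref{thm:identity}, we only need the classical fact that $\theta_L$ determines $L\otimes\Q$ (compare \cite{Con}). Rescale so that $Q$ is integral on $L$. The behaviour of $\theta_L$ at $\tau=0$ determines the rank and the determinant. Its behaviour at $\tau=p^{-2r}$ determines the Gauss sum of $L$ modulo $p^{2r}$, which for large $r$ is a positive multiple of the Weil index of $L\otimes\Q_p$. These data determine the Hasse invariants, and the Hasse--Minkowski theorem applies.
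\end{proof}

\subsection{Sums of three squares}

\begin{proof}[Proof of Proposition \ref{prop:ternary}]
Without the condition modulo $5$, the difference of the two theta series is
\[
\sum_{x\text{ odd}}q^{x^2}\Big(\sum_{y\in\Z}(-1)^yq^{8y^2}\Big)^2=2\eta(8\tau)^3.
\]
By Jacobi's identity this is supported on squares. Since $2$ is not a square modulo $5$, we obtain $\theta_{Y_0}=\theta_{Y_2}$.

We now construct an invariant which separates the two sets. Using the spinor norm, let $\chi_p$ be the character of $\Or(V_p)$ which sends the reflection in $v$ to the Hilbert symbol $(Q(v),-1)_p$. By reciprocity, $\prod_p\chi_p$ is trivial on $\Gamma$. Moreover $\chi_p$ is trivial on the stabilizer of $e_1=(1,0,0)$, because $Q$ is a sum of two squares on $e_1^\perp$. Hence $\epsilon_p(\gamma e_1):=\chi_p(\gamma)$ defines a function on the unit sphere $\Sigma_p\subset V_p$. Reflecting in $x\pm e_1$ shows that
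\[
\epsilon_p(x)=(1\pm x_1,-1)_p\qquad\text{whenever }1\pm x_1\neq0.
\]

For $p\neq5$, let $\mathcal T_p(\varphi):=\int_{\Sigma_p}\varphi\,\epsilon_p$, where the invariant measure gives $\Sigma_p\cap\Z_p^3$ volume $1$. For odd $p$, one of $1\pm x_1$ is a unit on this set, so $\mathcal T_p(\Z_p^3)=1$. Let $\mathcal T_5$ be a Haar integral on $V_5$, and note that $\chi_5=1$. Then $\mathcal T:=\bigotimes_p\mathcal T_p$ is $\Gamma$-invariant.

On $\Sigma_2$, the congruences defining $Y_0$ force $x_1\equiv\pm1\pmod8$, so that $\epsilon_2=1$. Those defining $Y_2$ force $x_1\equiv\pm3\pmod 8$, so that $\epsilon_2=-1$. The first of these open subsets contains $e_1$, and the two sets have the same components at all odd primes. Therefore $\mathcal T(Y_0)>0\geq\mathcal T(Y_2)$.
\end{proof}

We do not know whether the factor $P$ in Theorem \ref{thm:identity} can be omitted once the dimension of $V$ exceeds an absolute constant.

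\end{document}
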